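# Critical Configurations of Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when images of lines, taken by an unknown moving pinhole camera, fail to determine the scene. Let the camera move on a nonplanar curve and observe an irreducible family of lines with no common transversal. We prove that the images are ambiguous in exactly four cases: the lines are chords of a cubic trajectory, chords of a quartic, trisecants of a quintic, or quadrisecants of a septic. All four cases occur. We deduce a structure theorem, with explicit constants, for all large finite critical configurations in general position.

## Introduction

Structure-from-motion asks for a three-dimensional scene, and for the cameras that photographed it, given only the pictures. For uncalibrated pinhole cameras the best possible answer is unique up to a projective transformation of $\mathbb P^3$. A configuration for which this uniqueness fails is called *critical*. No algorithm can recover such a configuration, even from exact data.

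For scenes made of points, critical configurations are well understood. Buchanan [5] described the ambiguity of a single camera by a twisted cubic. Hartley and Kahl [10, 11] showed that points on a quartic curve remain ambiguous for any number of cameras on that curve. Bråtelund [2] corrected and completed their classification. The curves that appear in it have degree at most four.

Much less is known for lines. Breiding, Rydell, Shehu and Torres [4] described the *line multiview variety* $\mathcal L_{\mathcal C}\subset(\mathbb P^2)^m$ of an arrangement $\mathcal C$ of $m$ cameras, and showed that known cameras determine a general line. Its ideal is studied in [3], and the recovery of a camera from known lines in [7]. When cameras and lines are both unknown, ambiguities correspond to intersections $\mathcal L_{\mathcal C}\cap\mathcal L_{\mathcal C'}$. For three views Buchanan [6] proved that the general critical set is a congruence of order 3 and class 6. This case was developed further by Maybank [12], Navab and Faugeras [13], and Bertolini, Notari and Turrini [1]. To our knowledge, there has been no classification of the ambiguities that persist as more views are added.

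Our main result is such a classification. Let the camera move on a nonplanar curve $T$ of degree $e$. Let $\Gamma$ be an irreducible family of lines with no common transversal, whose general member meets $T$ in $a$ points. Theorem 2.1 states that

$$(T,\Gamma)\text{ is critical}\iff 3a\ge 2e-2\iff (e,a)\in\{(3,2),(4,2),(5,3),(7,4)\}.$$

The curve and the family may have arbitrary singularities, and nothing is assumed about the competing reconstruction. The first two cases are the line versions of the known ambiguities for points. The quintic and the septic appear to be new. Theorem 3.1 shows that these families account for every large finite critical configuration in general position, up to boundedly many cameras and lines.

The proof studies pairs of lines of $\Gamma$ that meet, a classical tool for ruled surfaces [8]. If such pairs also meet in the competing reconstruction, they produce a curve of point correspondences. If they do not, the planes they span meet $T$ in as few moving points as possible. Each alternative forces $3a\ge 2e-2$.

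Section 1 collects the tools we need. Section 2 classifies critical trajectories, Section 3 treats finite configurations, and Section 4 lists what remains open.

## 1. Preliminaries

We work over $\mathbb C$. Planes in $\mathbb P^3$ are nonzero elements of $U=(\mathbb C^4)^*$ up to scale. We write $\mathbb G\subset\mathbb P^5$ for the Grassmannian of lines and $\langle L,M\rangle$ for the Plücker pairing, which vanishes exactly when $L$ and $M$ meet. A *linear complex* is the set of isotropic lines of a nonzero skew form. If the form is degenerate, the complex consists of the transversals of a line.

Curves are irreducible and complete. Points, divisors and bundles on a curve are taken on its normalization. Tangent lines count as chords.

### 1.1 Cameras and views

A *camera* is a $3\times4$ matrix $C$ of rank 3, up to scale. Its *center* is $c=\ker C$. The image of the line $L$ through $x$ and $y$ is $C\cdot L=Cx\times Cy$. This is linear in the Plücker coordinates of $L$, and it vanishes exactly when $c\in L$.

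The image line records the back-projected plane $c\vee L$. The images of a family of lines therefore depend only on $c$, up to a homography, and we call them the *view* from $c$. A view is *concurrent* if all image lines pass through one point. This means that the lines have a common transversal through $c$.

The next lemma is classical in substance; compare [5].

**Lemma 1.1.** *Let $C\neq D$ be cameras.*

1. *A curve on which $Cx$ and $Dx$ are proportional is planar, or is a twisted cubic through both centers.*
2. *Consider the lines with the same image under $C$ and $D$. Either they are all chords of one twisted cubic through both centers, or each of them meets one of two fixed lines.*
3. *The views of the chords of a twisted cubic from any two of its points differ by a homography.*

*Proof.* Where $C-\lambda D$ has rank 3, its kernel $x(\lambda)$ is given by its maximal minors, which are cubic in $\lambda$.

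(1) On the curve we have $Cx=\lambda Dx$. If $\lambda$ is constant, the curve is planar. Otherwise it is parametrized by $x(\lambda)$, so it has degree at most 3 and contains the centers $x(0)$ and $x(\infty)$.

(2) Suppose that some $E=C-\lambda D$ has rank at most 2. It maps each of our lines $L$ into $C\cdot L$. If $E$ has rank 1, then $L\subset\ker E$ or $\operatorname{im}E\in C\cdot L$. If $E$ has rank 2, then $L$ meets $\ker E$ or $C\cdot L=\operatorname{im}E$. In both cases $L$ lies in a fixed plane or meets a fixed line, which gives the second alternative.

Otherwise the rows of $C-\lambda D$ identify the bundle of planes through $x(\lambda)$ with $\mathcal O(-1)^3$. This bundle has no sections, so $x(\lambda)$ is a twisted cubic. Let $\ell$ be the image of $L$. The planes $C^T\ell$ and $D^T\ell$ contain $L$, and they restrict to $\lambda q(\lambda)$ and $q(\lambda)$ for some $q$ of degree at most 2. Thus $L$ is the chord defined by $q$.

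(3) Identify $U$ with cubic polynomials in $X$. The plane through the point $t$ and the chord $q$ is $(X-t)q$, so every view is identified with $q$. ∎

### 1.2 Families of lines

A *scene* is an irreducible subvariety $\Gamma\subseteq\mathbb G$ whose lines have no common transversal. No view of a scene is concurrent. Its lines do not all pass through one point, and they do not all lie in one plane or quadric. They lie in at most one linear complex, because every pencil of skew forms contains a degenerate form.

Suppose that $\Gamma$ is a curve $s\mapsto L_s$ of degree $d$. It spans at least a $\mathbb P^4$, so $d\ge4$. The divisor of $\langle L_s,L_{s'}\rangle$ on $\Gamma\times\Gamma$ contains no fiber. It contains the diagonal with multiplicity exactly 2, unless $\langle\dot L_s,\dot L_s\rangle\equiv0$. In that case $\Gamma$ is *developable*: it consists of the tangent lines of a nonplanar curve, its *edge*.

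A *meeting family* is an off-diagonal component of this divisor, or the diagonal if $\Gamma$ is developable. Since $d>2$, there is at least one. A general member $(s,s')$ has a point $x=L_s\cap L_{s'}$ and a plane $\pi=L_s\vee L_{s'}$. For the diagonal, $x$ is the point of the edge and $\pi$ is its osculating plane.

Every line of $\Gamma$ meets the curve *traced* by $x$ and lies in one of the planes $\pi$. Hence this curve is not a line, and the planes span a subspace of $U$ of dimension at least 3.

### 1.3 Secant lines

Let $c:T\to\mathbb P^3$ be a curve of degree $e$ with hyperplane class $H$. Put

$$W=\ker\big(U\otimes\mathcal O_T\to\mathcal O_T(H)\big).$$

This bundle has rank 3 and degree $-e$. Its fiber at $t$ consists of the planes through $c(t)$. It has no nonzero sections if $T$ is nonplanar.

Let $L$ be a line such that $L\cup T$ is not planar. Let $Z_L$ be the base divisor on $T$ of the pencil of planes through $L$. We call $L$ an *$a$-secant* if $\deg Z_L\ge a$. There is a unique plane $h_L(t)\supset L$ with

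$$h_L(t)\cdot T\ \ge\ Z_L+t,$$

and it equals $c(t)\vee L$ when $c(t)\notin L$. If $\deg Z_L=a$, these planes form a line subbundle $h_L\subset W$ of degree $a-e$. For three such lines, $h_{L_1}\wedge h_{L_2}\wedge h_{L_3}$ is a section of a line bundle of degree

$$-e+3(e-a)=2e-3a. \tag{1}$$

Its zeros are the positions from which the three lines look concurrent.

## 2. Critical Trajectories

Let $T$ be a nonplanar curve of degree $e$, let $\Gamma$ be a scene, and let $a=\deg Z_L$ for general $L\in\Gamma$.

A *reconstruction* of $(T,\Gamma)$ consists of two irreducible algebraic families. The first is a one-dimensional family of camera pairs $(C_t,C'_t)$, with centers $c(t)$ and $c'(t)$, such that the $c(t)$ are dense in $T$. The second is a family of line pairs $(L_s,L'_s)$ such that the $L_s$ are dense in $\Gamma$. We require

$$C_t\cdot L_s=C'_t\cdot L'_s\quad\text{in }\mathbb P^2\text{ for general }(s,t).$$

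The reconstruction is *trivial* if some $g\in\mathrm{PGL}_4$ satisfies $C'_tg=C_t$ for general $t$. Then also $L'_s=gL_s$. The pair $(T,\Gamma)$ is *critical* if it has a nontrivial reconstruction.

**Theorem 2.1.** *The following are equivalent.*

1. *$(T,\Gamma)$ is critical.*
2. *$2e-3a\le2$.*
3. *$(e,a)$ is one of $(3,2)$, $(4,2)$, $(5,3)$, $(7,4)$.*

By (1), the second condition says that three general lines of the scene look concurrent from at most two points of the trajectory.

**Proposition 2.2.** *If $(T_1,\Gamma)$ and $(T_2,\Gamma)$ have nontrivial reconstructions with the same line pairs $(L_s,L'_s)$, then $T_1=T_2$.*

All four cases occur. For the first two, take all chords of the curve. For the third, take

$$L_s=\operatorname{rowspan}\begin{bmatrix}1&0&s^2&s^3\\0&1&s^3&s^3+s^4\end{bmatrix},\qquad c(t)=[\,t^2:-1:t^3(1+t):t^3(1+t)^2\,].$$

Then $c(t)\in L_s$ whenever $s^2-(t+t^2)s+t^2+t^3=0$, which is a cubic equation in $t$. For the fourth, put $\tau=t^2-1$ and take

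$$L_s=\operatorname{rowspan}\begin{bmatrix}1&0&s^3&s^4\\0&1&s^4&s^3+s^5\end{bmatrix},\qquad c(t)=[\,t^3-2t:-1:\tau^3:t\tau^3\,].$$

Then $c(t)\in L_s$ whenever $s^2-t\tau s+\tau^2=0$, which is a quartic equation in $t$. In both examples the only linear relation among the Plücker coordinates is the symmetry of the right $2\times2$ block. This relation is a nondegenerate skew form, so there is no common transversal.

*Remark.* Some hypothesis on $\Gamma$ is necessary. The transversals of two skew lines are each preserved by a one-parameter subgroup of $\mathrm{PGL}_4$. Every camera can be moved independently by this group, so such lines are ambiguous for every trajectory.

### 2.1 Proofs of basic results

In this subsection $\Gamma$ is a curve of degree $d$, and no reconstruction is involved. Write $Z_s=Z_{L_s}$ and $h_s=h_{L_s}$. Let $Z\subset\Gamma\times T$ be the divisor swept out by the general $Z_s$. Let $k$ be the number of lines of $\Gamma$ through a general point of $T$.

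For general $s$, the points of $Z_s$ avoid any given finite subset of $T$. The divisor $Z_s$ is reduced unless $\Gamma$ is developable with edge $T$. In that case $Z_s=2x+Z_s^\circ$, where $x$ is the point of tangency and $Z_s^\circ$ is reduced and does not contain $x$.

For a meeting family, put $\varepsilon=1$ if it traces $T$, and $\varepsilon=0$ otherwise.

**Lemma 2.3.** *A general member of a meeting family satisfies*

$$\pi\cdot T\ \ge\ Z_s+Z_{s'}-\varepsilon x. \tag{2}$$

*Hence $e\ge2a-1$. If $e=2a-1$, every meeting family traces $T$.*

*Proof.* Off the diagonal we have $\pi\cdot T\ge\max(Z_s,Z_{s'})$. Moreover $\min(Z_s,Z_{s'})$ is the base divisor of the planes through $x$, which is $\varepsilon x$.

On the diagonal, $\pi$ is the tangent plane of the developable surface along $L_s$. It therefore contains the tangent line of $T$ at each point of $Z_s$. If $T$ is the edge, $\pi$ also osculates $T$ at $x$. ∎

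Call a meeting family *tight* if the difference of the two sides of (2) is a fixed divisor $F$. If $e=2a-\varepsilon$, the family is tight with $F=0$.

**Lemma 2.4.**

1. *If $T$ is the edge and the diagonal is tight, then $(e,a)=(3,2)$.*
2. *If $T$ is not the edge and some meeting family is tight, then $k\ge2$.*
3. *If $T$ is not the edge and all meeting families are tight, then $a\ge2$. If in addition $k=2$, then $e=2a-1$, and the two lines through $c(t)$ span the plane $\omega(c(t),\cdot)$ for a nondegenerate skew form $\omega$.*

*Proof.* (1) The osculating planes of a nonplanar curve have no common point. So $F=0$, and $\pi$ meets $T$ only on $L_s$.

Suppose that $t\in Z_s^\circ$. Then $\pi$ contains the tangent line $L_{s'}$ of $T$ at $t$. Hence $Z_{s'}^\circ$, which is nonempty, lies in $L_s\cap L_{s'}=\{c(t)\}$. This is impossible because $t\notin Z^\circ_{s'}$. Therefore $a=2$ and $e=3$.

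(2) Let $U_0\subseteq U$ be the span of the planes $\pi$, so that $\dim U_0\ge3$. If $k=0$, then $\pi\cdot T=F$ and $\pi$ is constant, a contradiction.

If $k=1$, then $\varepsilon=0$ and $Z$ is the graph of a map $\rho:T\to\Gamma$. Thus $\pi\cdot T=\rho^*(s+s')+F$. The map $\rho^*$ on Picard groups has finite kernel, so the class of $s+s'$ is constant along the family. Hence $U_0$ embeds in the space of sections of a line bundle of degree 2 on $\Gamma$. It follows that $\Gamma\cong\mathbb P^1$ and that $U_0$ is the net of planes through a point $o$. In particular the family is not the diagonal.

Now $\pi=o\vee L_s=o\vee L_{s'}$, so a general point of $\Gamma$ belongs to just one of the divisors $s+s'$. These divisors form a curve in $\operatorname{Sym}^2\Gamma=\mathbb P^2$. That curve is not the diagonal conic, and it meets a general tangent of this conic in one point. It is therefore a line, which gives $\dim U_0=2$, a contradiction.

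(3) Since $k\ge2$, some meeting family traces $T$. If $a=1$, its planes cut out $x+F$, so they span a space of dimension at most 2. Hence $a\ge2$.

Let $k=2$, and let $\pi_t$ be the plane of the two lines through $c(t)$. Apart from fibers, the divisor of $\pi_t(c(u))$ on $T\times T$ is reduced. It consists of the diagonal and the pairs $(t,u)$ on a common line of $\Gamma$. This is symmetric in $t$ and $u$, so

$$\pi_t(c(u))=\alpha(t)\beta(u)\,\pi_u(c(t))$$

for rational functions $\alpha,\beta$. Fixing four general values of $u$ shows that $\pi_t$ is proportional to $\omega(c(t),\cdot)$ for a constant bilinear form $\omega$.

A general $L_s$ is spanned by points of $T$, so $\omega$ vanishes on $L_s\times L_s$. The lines lie on no quadric, so $\omega$ is skew. They have no common transversal, so $\omega$ is nondegenerate. Thus the $\pi_t$ span $U$, which gives $F=0$ and $e=2a-1$. ∎

For rational $T$, a *linear syzygy* is a nonzero section of $W(1)$.

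**Lemma 2.5.** *Suppose that $e=2a-1$ and $a\ge4$.*

1. *$T$ is rational.*
2. *If $k=2$, then $T$ has a linear syzygy.*
3. *If $T$ has a linear syzygy $w_0$, then $a=4$ and $\Gamma$ is rational. Moreover, for a suitable rational frame $w_0,w_1,w_2$ of $W$,*
$$h_s(t)=\lambda_s(t)\,w_0(t)+q(s)\big(w_1(t)+s\,w_2(t)\big). \tag{3}$$
*Here $q$ is a cubic and $\lambda_s(t)$ has bidegree $(4,2)$ in $(s,t)$. At each root $s$ of $q$ we have $\lambda_s\ne0$.*

*Proof.* All meeting families trace $T$ and are tight with $F=0$. By Lemma 2.4, $\Gamma$ is not developable and $k\ge2$.

(1) Suppose that $k\ge3$. Three lines through $c(t)$ satisfy $Z_i+Z_j-t\sim H$ for $i\ne j$, so $2Z_1-t\sim H$. Applying this to two points of $Z_1$ shows that they are linearly equivalent. Hence $T$ is rational.

Suppose that $k=2$. For $t\in Z_s$, let $s_t$ be the other line through $c(t)$. The divisor of $\langle L_s,\cdot\rangle$ on $\Gamma$ is

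$$2s+\kappa\sum_{t\in Z_s}s_t$$

for some $\kappa\ge1$. The same multiplicity $\kappa$ occurs for all $t$, because the ordered pairs form a double cover of $T$ and the pairing is symmetric.

The correspondence $Z$ induces maps of Jacobians $j:J(\Gamma)\to J(T)$ and $j':J(T)\to J(\Gamma)$. The relation $Z_s+Z_{s_t}\sim t+H$ gives $jj'=1$. The displayed divisor has constant class, which gives $\kappa\,j'j=\kappa a-2$. Since $j'j$ is idempotent, the positive integer $(\kappa a-2)(\kappa a-2-\kappa)$ annihilates $J(\Gamma)$. Hence $J(\Gamma)=0$, and then $J(T)=0$.

(2) Now $Z$ has an equation $z(s,u)$ of bidegree $(2,a)$. If $s,s'$ are the lines through $c(t)$, then as polynomials in $u$,

$$z(s,u)\,z(s',u)\ \propto\ (u-t)\,\omega(c(t),c(u)).$$

As $t$ varies, the left sides span a space of dimension at most 6. If the eight polynomials $c_i(u)$, $uc_i(u)$ were independent, the right sides would span a space of dimension 8, because $\omega$ is nondegenerate. So they are dependent, and a dependence is a linear syzygy.

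(3) The section $w_0$ vanishes nowhere, because $W$ has no sections. It spans a subbundle $\mathcal O(a-2)\subset W(a-1)$. The $h_s$ are sections of $W(a-1)$, and they generate it because no view is concurrent. The quotient by $\mathcal O(a-2)$ has degree 0, so it is trivial. Therefore $W(a-1)\cong\mathcal O(a-2)\oplus\mathcal O^2$, and we can write

$$h_s=\lambda_s(t)w_0+\alpha_1(s)w_1+\alpha_2(s)w_2,\qquad \deg_t\lambda_s=a-2.$$

The coefficients are sections, without common zero, of a line bundle on $\Gamma$. To find its degree, evaluate at a general $t$, where no $h_s$ vanishes. The result is the view from $c(t)$. This is the linear projection of $\Gamma\subset\mathbb P^5$ from the plane of lines through $c(t)$, and it has $k$ simple base points. So the degree is $d-k$.

The map $\alpha=[\alpha_1:\alpha_2]:\Gamma\to\mathbb P^1$ is not constant, because views are not concurrent. We claim that it has degree 1. Otherwise there is a curve of pairs $s\ne s'$ such that, after scaling, $h_s-h_{s'}$ is a form of degree $a-2$ times $w_0$. At a root $t$ of this form, $h_s(t)=h_{s'}(t)$. These pairs thus form a meeting family with

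$$\pi\cdot T\ge\max(Z_s,Z_{s'})+t.$$

The right side has degree at least $2a>e$, which proves the claim.

So $\Gamma$ is rational and $(\alpha_1,\alpha_2)=q(s)(1,s)$ with $\deg q=d-k-1$. Let $L_0$ be the axis of the pencil of planes $w_0(t)$. For general $t_1,t_2$, the determinant

$$h_s(t_1)\wedge h_s(t_2)\wedge w_0(t_1)\wedge w_0(t_2)$$

is divisible by $q^2$. Near the roots of $q$, the vector $h_s(t_1)\wedge h_s(t_2)$ is nonzero and represents $L_s$. Hence $q^2$ divides $\langle L_s,L_0\rangle$, which is a nonzero form of degree $d$. This gives $d\le2k+2$.

On the other hand, a general line meets $a(k-1)$ others, so $d\ge2+a(k-1)$. With $a\ge4$ and $k\ge2$, these inequalities force $k=2$, $a=4$ and $d=6$. This is (3). ∎

### 2.2 Proof of main results

Conditions 2 and 3 of Theorem 2.1 are equivalent because $e\ge3$ and $e\ge2a-1$. Here we apply Lemma 2.3 to a general curve in $\Gamma$ with the same linear span as $\Gamma$. Such a curve is again a scene, with the same value of $a$.

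*Proof of Theorem 2.1, 3 ⇒ 1.* It suffices to find a nonconstant map $c':T\to\mathbb P^3$, with bundle $W'$, and a generic isomorphism $A:W\dashrightarrow W'$ with the following property: for general $L\in\Gamma$, the planes $Ah_L(t)$ form a pencil. We then let $L'$ be the axis of this pencil, and take as cameras a rational frame of $W$ and its image under $A$. In each case we also check nontriviality.

First, $T$ has genus at most 1. For $e\le5$ the only other possibility is a quintic of genus 2. By Riemann–Roch such a curve lies on a quadric, which would contain all its trisecants. For $e=7$, the family $\Gamma$ is a curve, because a general chord of a space curve is not a trisecant. So $T$ is rational by Lemma 2.5.

*Genus one.* Here $e-a=2$. The bundle $W^*$ is generated by four sections, and $H^1(W^*)=H^0(W)^*=0$. These sections therefore deform to generators of $(W\otimes\mathcal N)^*$ for $\mathcal N\in\operatorname{Pic}^0T$ near $\mathcal O$. So $W'=W\otimes\mathcal N$ is a subbundle of $U\otimes\mathcal O$, and the quotient $\mathcal O(H)\otimes\mathcal N^{-3}$ defines a map $c'$.

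The subbundle $h_L\otimes\mathcal N$ has degree $-2$. Its dual has exactly two independent sections, so its planes form a pencil. If $\mathcal N^3\not\cong\mathcal O$, then $c$ and $c'$ are not projectively equivalent.

*Genus zero.* The bundle $W(e-a)$ has degree $2e-3a\le2$ and is generated by the sections $h_L$. So it is one of

$$\mathcal O^3,\qquad\mathcal O(1)\oplus\mathcal O^2,\qquad\mathcal O(1)^2\oplus\mathcal O,\qquad\mathcal O(2)\oplus\mathcal O^2.$$

The first three are the bundles $W'(1)$ of a twisted cubic, a conic and a line. An isomorphism $A:W(e-a)\to W'(1)$ sends $h_L$ to a nowhere vanishing family of planes that is linear in $t$, hence to a pencil. For the conic and the line the reconstruction is nontrivial, since $T$ is nonplanar. For the twisted cubic, take $c'=c$ and let $A$ be nonscalar.

In the last case $e-a\ge3$, because $W$ has no sections. So $(e,a)=(7,4)$, there is a linear syzygy, and (3) holds. Put $\gamma(t)=(1,t,t^2)$ and write $\lambda_s(t)=\lambda_s\cdot\gamma(t)$ with $\lambda_s\in\mathbb C^3$. Consider the pairs $y_1,y_2\in\mathbb C^3$ for which

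$$q(s)\ \text{ divides }\ \lambda_s\cdot y(s),\qquad y(s)=y_1+sy_2.$$

They form a vector space of dimension at least 3. If it contained only dependent pairs, it would be $\mathbb C^3\otimes l(s)$ for a single linear form $l$. Then $q$ would divide $l\lambda_s$, which is impossible.

So we may choose $y_1,y_2$ independent. The quotient $\lambda_s\cdot y/q$ has degree at most 2, so it equals $-\eta\cdot y$ for some $\eta=\eta_1+s\eta_2$. Define

$$c'(t)=(\gamma(t),0),\qquad Aw_0=(0,1),\qquad Aw_i=(\gamma\times y_i,\ \eta_i\cdot\gamma)\quad(i=1,2).$$

Then $A$ is generically invertible, and

$$Ah_s=\big(q\,\gamma\times y,\ (\lambda_s+q\eta)\cdot\gamma\big).$$

This expression is linear in $\gamma$ and vanishes at $\gamma=y$, so the planes form a pencil. Since $c'$ is planar, the reconstruction is nontrivial. ∎

For the converse, fix a nontrivial reconstruction. We begin with three reductions.

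First, restrict the line pairs to a curve through finitely many general members whose lines have the same linear span as $\Gamma$. This preserves $a$ and nontriviality. So we may assume that $\Gamma$ is a curve.

Second, suppose that for general $t$ there is a $u$ with $c'(u)=c'(t)$ and $c(u)\ne c(t)$. Then the views of $\Gamma$ from $c(t)$ and $c(u)$ differ by a homography. By Lemma 1.1, $\Gamma$ consists of chords of a twisted cubic through $c(t)$. By Lemma 2.3 every meeting family traces this cubic, so the cubic does not depend on $t$ and equals $T$. Thus $(e,a)=(3,2)$, and we set this case aside.

Now $c'$ traces a curve $T'$, and $c$ factors through a map $T'\to T$, $t\mapsto\bar t$, of some degree $\nu$. The homography between the two views is determined by the two centers, because the view is an irreducible nonconcurrent family. So we may use $T'$ to parametrize the cameras.

Third, a general $L'_s$ is not coplanar with $T'$, since otherwise the views would be concurrent. Hence $L_s$ and $L'_s$ are both determined by their images, and we may use $\Gamma$ to parametrize the lines. Define $e'$, $a'$, $W'$ and $h'_s$ as in Section 1.3. For all $t\in T'$ outside a finite set there is a homography $A_t$ with

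$$A_t\,h_s(\bar t)=h'_s(t)\quad\text{for general }s. \tag{4}$$

**Lemma 2.6.** *We have $\nu(2e-3a)\le2e'-3a'$. If equality holds, then (4) holds with an invertible $A_t$ for every $t\in T'$.*

*Proof.* Take three general lines. No view of $\Gamma$ is concurrent, so the section $h_1\wedge h_2\wedge h_3$ has no zeros in the exceptional finite set. Outside that set it has the same zeros on $T'$ as $h'_1\wedge h'_2\wedge h'_3$. The inequality now follows from (1).

If equality holds, the $h'_s(t_0)$ span $W'_{t_0}$ at each exceptional point $t_0$. Scale $A_t$ so that it is regular and nonzero at $t_0$. Then $A_{t_0}h_s(\bar t_0)\neq0$ for general $s$, so (4) holds at $t_0$ and $A_{t_0}$ is surjective. ∎

Call an off-diagonal meeting family *shared* if $L'_s$ and $L'_{s'}$ also meet along it. Call the diagonal family *shared* if $\langle\dot L'_s,\dot L'_s\rangle\equiv0$.

**Lemma 2.7.** *A meeting family that is not shared is tight.*

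*Proof.* Suppose that the difference in (2) contains a moving point $\bar t$.

Off the diagonal, this means that $\pi=h_s(\bar t)=h_{s'}(\bar t)$. By (4), one plane contains both $L'_s$ and $L'_{s'}$, so the family is shared.

On the diagonal, suppose first that $\bar t\in Z_s$. An osculating plane meets the edge with multiplicity exactly 3 at a general point, so $c(t)\ne x$. But $\pi$ meets $T$ with multiplicity at least 3 at $\bar t$. So $T$ and the edge have the same osculating planes, and biduality gives $c(t)=x$, a contradiction.

Hence $c(t)\in\pi\setminus L_s$. With $t$ fixed, the plane $c(t)\wedge x\wedge\dot x$ has derivative $c(t)\wedge x\wedge\ddot x$, which is proportional to it. So the plane is stationary at $s$. By (4) the same holds for $h'_s(t)$. That plane therefore contains $L'_s$ and the first derivatives of its points. This says that $\langle\dot L'_s,\dot L'_s\rangle=0$, so the family is shared. ∎

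**Lemma 2.8.** *If no meeting family is shared, then $(e,a)$ is $(3,2)$, $(5,3)$ or $(7,4)$.*

*Proof.* All meeting families are tight. Lemmas 2.4 and 2.5 settle the case where $T$ is the edge and the case $k\le2$. So let $k\ge3$. By Lemma 2.4 we have $a\ge2$.

Take three lines $L_1,L_2,L_3$ through a general point $u\in T$. No family is shared, so $L'_1,L'_2,L'_3$ are pairwise skew and lie on a unique smooth quadric $Q_u$. Their images are concurrent in a general view. Thus a general $c'(t)$ lies on a common transversal, and $T'\subset Q_u$.

Repeat this with the same $L_1$ and a second point $v\in L_1\cap T$. We claim that $Q_v\ne Q_u$. Otherwise the five primed lines lie in one ruling, and they have a common transversal through $c'(t)$. All five image lines then pass through one point, so $u$ and $v$ have the same image. This is false, because $c(t)\notin L_1$.

Therefore $T'\cup L'_1$ lies in a curve of type $(2,2)$ on $Q_u$. Say that $L'_1$ has type $(1,0)$. It is not coplanar with $T'$, so $T'$ has type $(1,0)$, $(1,1)$ or $(1,2)$. These types give $(e',a')=(1,0)$, $(2,1)$ and $(3,2)$. By Lemma 2.6,

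$$2e-3a\le2e'-3a'\le2.$$

It remains to exclude $(e,a)=(4,2)$. In that case equality holds in Lemma 2.6. A family tracing $T$ has $\deg F=1$, and at the point $o$ of $F$ we have $h_s(o)=\pi=h_{s'}(o)$. By (4) this family is shared, a contradiction. ∎

**Lemma 2.9.** *A shared meeting family traces $T$. If one exists, then $2e-3a\le2$.*

*Proof.* Let $x'$ be the point $L'_s\cap L'_{s'}$, or the focal point of $L'_s$ for the diagonal family. The points $x$ and $x'$ have the same image in a general view. Indeed, this image is the intersection of the two image lines, or the point where the image line touches its envelope.

Let $Y$ be the curve of pairs $(x,x')$. Since $x(Y)$ is not a line and $T$ is nonplanar, a general image of $Y$ is not contained in a line. So $x'(Y)$ is a curve that is not a line. General points $x$ and $x'$ are determined by their images, so $Y$ maps birationally to both curves. For suitable rational functions $f_t$ on $Y$ we have

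$$C'_t\,x'=f_t\,C_t\,x. \tag{5}$$

If the images of $Y$ in general views differ only by homographies, Lemma 1.1 gives

$$x'(Y)\text{ is planar, or }x'(Y)=T'\text{ is a twisted cubic.} \tag{6}$$

*Step 1: $x(Y)$ is not planar.* Suppose that it lies in a plane $\Sigma$. Then (6) applies, and $e\ge2a$ by Lemma 2.3.

Suppose first that $x'(Y)=T'$ is a twisted cubic, so that $x(Y)$ is a conic. The line $L'_s$ meets $T'$ in a point $y$. Hence $h'_s(t)$ cuts out $y+t+z(t)$, where $z$ has degree at most 1 in $t$. By (5), $h_s(\bar t)$ cuts out $y+z(t)$ on the conic. Since $L_s\not\subset\Sigma$, this gives $\nu(e-a)\le1$. Together with $e\ge2a$ it gives $e\le2$, a contradiction.

So $x'(Y)$ is planar. Identify its plane with $\Sigma$ so that $x'=x$, and make $\Sigma$ the plane at infinity. After a change of image coordinates,

$$C_t=[\,I\mid-c(t)\,],\qquad C'_t=[\,I\mid-c'(t)\,],$$

where $c$ and $c'$ are now rational maps $T'\dashrightarrow\mathbb C^3$. Corresponding back-projected planes are parallel, so $L_s$ and $L'_s$ have the same direction $v$. These directions span $\mathbb C^3$. For affine points $p\in L_s$ and $p'\in L'_s$, equality of the images says

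$$v\times(p'-c')=\phi_s\;v\times(p-c) \tag{7}$$

for a rational function $\phi_s$ on $T'$. In particular,

$$v\cdot(c\times c')-v\cdot(p\times c')-v\cdot(c\times p')+v\cdot(p\times p')=0.$$

Let $H_\infty$ be the polar divisor of $c$, of degree $\nu e$. We claim that the poles of $(c',c\times c')$ are bounded by $H_\infty$. Otherwise, at some point their leading coefficient $(w,m)\ne0$ satisfies $w\cdot m=0$ and $v\cdot m=v\cdot(p\times w)$ for all $s$. Then the line with Plücker coordinates $(w,m)$ meets every $L_s$, which is impossible.

By (7) and the claim, the poles of $\phi_s$ are bounded by $Z_s$, pulled back to $T'$. For two general lines, (7) also shows that $(\phi_1-\phi_2)\det(v_1,v_2,c)$ is regular along $H_\infty$. So $\phi_1-\phi_2$ vanishes on $H_\infty$.

Suppose that $\phi_s=\phi$ does not depend on $s$. Subtracting the equations (7) at $t$ and $u$ gives

$$v\times\Big((c'-\phi c)(t)-(c'-\phi c)(u)+\big(\phi(t)-\phi(u)\big)p\Big)=0.$$

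If $\phi(t)\ne\phi(u)$, all lines pass through one point. So $\phi$ and $c'-\phi c$ are constant, with $\phi\ne0$. Then the reconstruction is trivial, a contradiction.

Hence $\phi_1\ne\phi_2$, and comparing zeros and poles gives $e\le2a$. So $e=2a$, the meeting family is tight, $a\ge2$, and

$$\operatorname{div}(\phi_i-\phi_j)=H_\infty-Z_i-Z_j.$$

The relation $(\phi_1-\phi_2)+(\phi_2-\phi_3)+(\phi_3-\phi_1)=0$ shows that $Z_3$ lies in the pencil spanned by the disjoint divisors $Z_1$ and $Z_2$. So the $Z_s$ are fibers of a map to $\mathbb P^1$. A general one is reduced and spans $L_s$. Thus $T$ is not the edge and $k=1$, which contradicts Lemma 2.4.

*Step 2: $x(Y)=T$.* Let $b_t$ be the point of $Y$ over $c(t)$ if $x(Y)=T$, and the zero divisor otherwise. Define $b'_t$ in the same way. By (5), $\operatorname{div}f_t$ equals $b'_t-b_t$ plus a fixed divisor.

Suppose that $b_t=b'_t$. After scaling, $C'_tx'=C_tx$. The rows of the $C_t$ span $U$, so $x=gx'$ for a constant matrix $g$. Since $x(Y)$ is nonplanar, $g$ is invertible and $C'_t=C_tg$. The reconstruction is nontrivial, so we conclude that

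$$b_t\ne b'_t. \tag{8}$$

Suppose that $x(Y)\ne T$. Then $b'_t$ is a moving point of constant divisor class, so $Y\cong\mathbb P^1$. Write $x$ and $x'$ as polynomial vectors in $X$, of degrees $n-1$ and $n$, so that $f_t=X-b'_t$. Let $P,Q$ be coprime plane sections of $x'$. By (5), the Bézoutian

$$\frac{P(X)Q(y)-Q(X)P(y)}{X-y}$$

is a plane section of $x$ for every $y$. The Bézoutian of coprime forms is nondegenerate, so these polynomials span all forms of degree $n-1$. Hence $n=4$.

Choose a nonzero functional $\psi$ on quartics that annihilates the plane sections of $x'$. The planes through $c(t)$ are then the cubics $R$ with $\psi\big((X-b'_t)R\big)=0$. So $c(t)$ depends linearly on $b'_t$, and $T$ is a line. This is a contradiction.

From now on we identify $Y$ with $T$. Then (8) says that $c'(t)\ne x'(\bar t)$.

*Step 3: $e-a\le2$.* Otherwise a general plane through a general $L_s$ contains three distinct points $\bar t,\bar u,y$ of $T$ off $L_s$. By (5), the plane $h'_s(t)$ contains $x'(y)$, and the plane $h'_s(u)$ contains both $x'(y)$ and $x'(\bar t)$. Both planes equal $L'_s\vee x'(y)$.

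Thus $h'_s(t)$ contains $x'(\bar t)\ne c'(t)$ for all general $s$. The view from $c'(t)$ is then concurrent, a contradiction.

For $e\ge4$ we now have $2e-3a\le6-e\le2$. Only one case is left.

*Step 4: $(e,a)\ne(3,1)$.* Suppose otherwise. All views of the twisted cubic $T$ from its own points agree up to homographies, so (6) applies. A general $L_s$ meets $T$ in one point $y$. The planes through $L_s$ cut out $y$ plus a base-point-free pencil $\mathcal P$ of degree 2. Let $\iota$ be the involution of $\mathcal P$, so that $h_s(\bar t)$ cuts out $y+\bar t+\iota\bar t$.

If $x'(Y)$ lies in a plane $\Sigma'$, then it is a conic, and $h'_s(t)$ meets $\Sigma'$ in the chord $y+\iota\bar t$. This chord moves with $t$, so $L'_s\not\subset\Sigma'$. Choose $t_0$ with $c'(t_0)\in\Sigma'$. By continuity, the chords $y+\iota\bar t_0$ pass through $c'(t_0)$ for all general $s$. These chords form the view of $\Gamma$ from $c(t_0)$, which is therefore concurrent. This is a contradiction.

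If $x'(Y)=T'$ is a twisted cubic, identify $T'$ with $Y$ as well. By (5), $h'_s(t)$ cuts out $y+t+\iota\bar t$. So $t+\iota\bar t$ moves in a base-point-free pencil $\mathcal P'$, with an involution $\iota'$. The map $\sigma:t\mapsto\bar t$ therefore equals the Möbius transformation $\iota\iota'$. It does not depend on $s$, and by (8) it is not the identity.

Two pencils of binary quadratic forms have a common member. A common member of $\mathcal P$ and $\mathcal P'$ is supported on the fixed points of $\sigma$, and there are at most three such divisors. So one of them belongs to $\mathcal P$ for all general $s$. The chord it spans meets every $L_s$, a contradiction. ∎

*Proof of Theorem 2.1, 1 ⇒ 2.* The case set aside in the reductions has $(e,a)=(3,2)$. Otherwise apply Lemma 2.8 or Lemma 2.9. ∎

*Proof of Proposition 2.2.* Restrict both reconstructions to the same general curve of line pairs. If $\deg T_i\ne4$, then $e=2a-1$ by Theorem 2.1, so every meeting family traces $T_i$. If $\deg T_i=4$, then a shared family exists by Lemma 2.8, and every shared family traces $T_i$ by Lemma 2.9. Being shared depends only on the line pairs. In all cases, some meeting family traces both $T_1$ and $T_2$. ∎

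## 3. Finite Configurations

A *configuration* consists of cameras $C_1,\dots,C_m$ and lines $L_1,\dots,L_n$ that avoid their centers. It is *critical* if another configuration $(C'_i,L'_j)$ has the same images and is not related to it by an element of $\mathrm{PGL}_4$.

**Theorem 3.1.** *Suppose that no plane contains more than $p$ of the centers and no line meets more than $r$ of the $L_j$. Let $m>81920\,p$ and $n>280\,r$. If the configuration is critical, then one of the following holds.*

1. *All lines are chords of a twisted cubic through one of the centers.*
2. *There are a pair $(e,a)\in\{(3,2),(4,2),(5,3),(7,4)\}$ and a nonplanar curve $T$ of degree $e$ such that at most $81920\,p$ centers lie off $T$, and at most $280\,r$ lines fail to be $a$-secants of $T$.*

Conversely, every configuration of the first kind is critical: by Lemma 1.1, the camera can be moved along the cubic. By Theorem 2.1, each of the four pairs $(e,a)$ gives critical configurations with arbitrarily many cameras and lines.

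Before the proof we record a uniqueness statement, which applies for example to a camera moving on a helix.

**Corollary 3.2.** *Take more than $1120$ lines, no five with a common transversal, that are not all chords of one twisted cubic. Let a camera move along an analytic arc that avoids the lines and lies in no plane and in no algebraic curve of degree $3$, $4$, $5$ or $7$. Then the images determine the lines and the cameras up to a projective transformation.*

*Proof.* Two distinct curves of degree at most 7 share at most 49 points. So we can choose centers on the arc, one at a time, with no four coplanar and no 51 on a curve of one of the listed degrees. Given enough of them, Theorem 3.1 with $p=3$ and $r=4$ determines the lines. Lemma 1.1 then determines every camera. ∎

*Remark.* These uniqueness statements also hold over $\mathbb R$. The equations $C'_ig=\lambda_iC_i$ are linear in $(g,\lambda)$, so real configurations that are equivalent over $\mathbb C$ are equivalent over $\mathbb R$.

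We use Bézout's theorem in the following form [9, Example 12.3.1]: a linear section of an irreducible projective variety of degree $D$ has at most $D$ irreducible components.

*Proof of Theorem 3.1.* Consider

$$\mathcal X=\{(L,L')\in\mathbb G\times\mathbb G\mid(C_i\cdot L)\times(C'_i\cdot L')=0\text{ for all }i\}.$$

This is a linear section of $\mathbb G\times\mathbb G$ in its Segre embedding, which has degree $4\binom84=280$. Call a component of $\mathcal X$ *large* if it contains more than $r$ of the pairs $(L_j,L'_j)$. At most $280r$ pairs lie in no large component, so a large component exists. The first projection of a large component is a scene.

For lines $M_1,M_2,M_3$ and a point $c$, define $[123]$ by

$$(c\vee M_1)\wedge(c\vee M_2)\wedge(c\vee M_3)=[123]\,c.$$

This is a quadratic form in $c$. Up to a factor depending only on the camera, it is the determinant of the three image lines. Let $\mathcal T\subseteq\mathbb P^3\times\mathbb P^3$ be the set of pairs $(c,c')$ satisfying

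$$[123][145]\,[124]'[135]'=[123]'[145]'\,[124][135] \tag{9}$$

for all quintuples of line pairs taken from large components. It contains all the pairs $(c_i,c'_i)$.

The equations have bidegree $(4,4)$, so $\mathcal T$ has at most $4^6\binom63=81920$ components. Call one *large* if it contains more than $p$ of the $(c_i,c'_i)$. At most $81920p$ pairs lie in no large component, so again a large component exists.

In a large component of $\mathcal T$, choose an irreducible curve through all the pairs $(c_i,c'_i)$ that it contains. The first projection $T$ of this curve is nonplanar.

Four general pairs in a large component of $\mathcal X$ have images that form a projective frame in each of the $m$ views. They therefore also give frames at a general point of our curve. The equations (9) equate cross-ratios. They say that the homography matching the two frames matches the images of all general pairs in large components. We obtain a reconstruction of $(T,\Gamma)$ for the scene $\Gamma$ of every large component of $\mathcal X$.

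Suppose that one of these reconstructions is trivial. By continuity, some $g$ satisfies $C'_ig=C_i$ for more than $p$ indices $i$. Those centers are not coplanar, so $L'_j=gL_j$ for every $j$. The two configurations are inequivalent, so $C'_ig\ne C_i$ for some other $i$. These two cameras give the same images of all $n>2r$ lines, and Lemma 1.1 yields the first alternative.

Otherwise all these reconstructions are nontrivial. By Proposition 2.2, all large components of $\mathcal T$ give the same curve $T$. By Theorem 2.1, its degree $e$ is on the list and determines $a$. The general line of every large component of $\mathcal X$ is then an $a$-secant. Being an $a$-secant is a closed condition, so the second alternative holds. ∎

## 4. Conclusions

For nonplanar motions and scenes without a common transversal, the single number $2e-3a$ decides whether reconstruction from lines is unique. Lines inherit the cubic and quartic ambiguities of points, and they have two more, on quintics and septics.

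Three problems are not settled here. The first is the classification for planar and rectilinear motions. The second is the classification for families of lines with a common transversal. The third concerns small configurations: the constants in Theorem 3.1 come from Bézout's theorem and are probably far from optimal, and below them further critical configurations exist, such as the three-view congruences of [6].

## References

[1] M. Bertolini, R. Notari, C. Turrini. The Bordiga surface as critical locus for 3-view reconstructions. *J. Symbolic Comput.* 91 (2019).

[2] M. Bråtelund. A classification of critical configurations for any number of projective views. arXiv:2401.03450.

[3] P. Breiding, T. Duff, L. Gustafsson, F. Rydell, E. Shehu. Line multiview ideals. arXiv:2303.02066.

[4] P. Breiding, F. Rydell, E. Shehu, A. Torres. Line multiview varieties. arXiv:2203.01694.

[5] T. Buchanan. The twisted cubic and camera calibration. *Comput. Vision Graphics Image Process.* 42 (1988).

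[6] T. Buchanan. On the critical set for photogrammetric reconstruction using line tokens in $P_3(\mathbb C)$. *Geom. Dedicata* 44 (1992), 223–232.

[7] E. Connelly, E. Shehu. Algebra and geometry of resectioning problems for lines. arXiv:2612.24534.

[8] W. L. Edge. *The Theory of Ruled Surfaces*. Cambridge University Press, 1931.

[9] W. Fulton. *Intersection Theory*, 2nd ed. Springer, 1998.

[10] R. Hartley, F. Kahl. A critical configuration for reconstruction from rectilinear motion. *CVPR*, 2003.

[11] R. Hartley, F. Kahl. Critical configurations for projective reconstruction from multiple views. *Int. J. Comput. Vision* 71 (2007).

[12] S. Maybank. The critical line congruence for reconstruction from three images. *Appl. Algebra Engrg. Comm. Comput.* 6 (1995).

[13] N. Navab, O. Faugeras. The critical sets of lines for camera displacement estimation: a mixed Euclidean-projective and constructive approach. *Int. J. Comput. Vision* 23 (1997).
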